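\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\HF}{\mathbf{HF}^-}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Surgeries on links with alternating sublinks]{Heegaard Floer homology of surgeries on links with alternating sublinks}
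\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a link with any number of components, all of whose sublinks are non-split and alternating. We prove that $\HF$ of every integer surgery on $L$, with $\Z/2\Z$ coefficients, is determined by the Alexander polynomials, signatures and linking numbers of the sublinks. Split sublinks may be allowed when $L$ has at most three components. We give a formula for the $d$-invariants in terms of signatures, and show that the maps in the link surgery formula can be chosen freely when $b_1\le2$, but not in general when $b_1=3$. Finally, we construct three-component alternating links which show that the hypothesis on sublinks cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

The link surgery formula of Manolescu and Ozsv\'ath \cite{MO} computes the Heegaard Floer homology of the integer surgeries $S^3_\Lambda(L)$ on a link $L$. Its input has two parts. The generalized Floer complexes can be read off from the link Floer complex $\CFL(L)$. The destabilization maps count holomorphic polygons, with more sides as $L$ has more components, and are seldom accessible.

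For two-bridge links, Y.~Liu \cite[Theorem 1.1, Corollary 1.2]{Liu1} showed that the second part can be chosen arbitrarily, so that $\CFL(L)$ determines $\HF$ of all integer surgeries. He observed that this extends to two-component links whose components are L-space knots. He also asked whether the Alexander polynomial, signature and linking number of a two-bridge link determine its link Floer complex.

Much of the later work concerns two-component L-space links. Their surgeries were computed in \cite{Liu2}, their $d$-invariants in \cite{GLM,Li}, and their link Floer complexes and surgery modules were studied in \cite{CZZ1,CZZ2}. See \cite{SZ} for L-space surgeries on two-bridge links. For links with many components, there are computations for plumbed links \cite{Z3,BLZ}. In this paper we extend Liu's theorem to a class of alternating links with any number of components, with no L-space hypothesis.

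\subsection{The basic idea}

The summands of the surgery complex can be placed on the unit cubes of $\R^n$, with the differential running from a cube to its faces. As in \cite{Liu1}, where the idea is credited to Manolescu, we keep only one of the $U$ variables. If the sublink belonging to a cube is thin, then the complex on the open cube has no homology above a certain degree, and the plus version of the complex on the closed cube has homology only above that degree. These two bounds allow us to rebuild the surgery complex cube by cube from Euler characteristics and from its localization at $U$. The argument is modelled on the uniqueness of intersection complexes \cite{GM} and of tilting perverse sheaves \cite{BBM}.

The localization carries no information for two components, but it does for three or more. We show that it is determined by the triple cup product modulo $2$, using a theorem of Lidman \cite{Lid}, and hence by Alexander polynomials, using a theorem of Lescop \cite{Les}.

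\subsection{Main results and organization}

All links are oriented and ordered, and all coefficients are in $\F=\Z/2\Z$. For $M\subset\{1,\dots,n\}$, let $L_M$ be the corresponding sublink of $L=L_1\cup\dots\cup L_n$. A link $L$ is \emph{thin} if the Maslov grading minus the sum of the Alexander gradings takes a single value $\delta(L)$ on $\widehat{HFL}(L)$. Non-split alternating links, and more generally quasi-alternating links, are thin \cite{OS2,MOq}, with
\begin{equation}\label{eq:delta}
\delta(L)=\tfrac12\big(\sigma(L)-n+1\big).
\end{equation}
Here the right-handed trefoil has signature $-2$.

We say that $L$ and $L'$ \emph{have the same invariants} if
\begin{itemize}
\item they have the same linking numbers;
\item $L_M$ and $L'_M$ have the same Conway-normalized multivariable Alexander polynomial for every $M$;
\item $\delta(L_M)=\delta(L'_M)$ whenever these sublinks are thin;
\item $L_i$ and $L_i'$ have homotopy equivalent knot Floer complexes for every $i$.
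\end{itemize}
For thin components the last condition follows from the others \cite{Pet}. Equality of linking numbers identifies the $\mathrm{Spin}^c$ structures on $S^3_\Lambda(L)$ and $S^3_\Lambda(L')$.

\begin{thm}\label{thm:main}
Let $L$ and $L'$ be $n$-component links with the same invariants. Suppose that all their sublinks with at least two components are thin. Then for every integer framing $\Lambda$ and every $\mathrm{Spin}^c$ structure $\mathfrak s$ there is an isomorphism of $\F[[U]]$-modules
\[
\HF(S^3_\Lambda(L),\mathfrak s)\cong\HF(S^3_\Lambda(L'),\mathfrak s).
\]
It preserves the relative grading, and also the absolute grading when $\mathfrak s$ is torsion.
\end{thm}

\begin{cor}\label{cor:cfl}
If all sublinks of $L$ with at least two components are thin, then $\CFL(L)$ determines $\HF$ of all integer surgeries on $L$.
\end{cor}

Some split sublinks can be allowed. The next theorem covers, for instance, alternating Brunnian links and alternating three-bridge links with three components.

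\begin{thm}\label{thm:split}
The conclusion of Theorem \ref{thm:main} also holds for links with the same invariants if both satisfy (a), or both satisfy (b):
\begin{enumerate}
\item[(a)] all linking numbers vanish, and every sublink is thin or is a split union of knots;
\item[(b)] $n\le3$, and every sublink with at least two components is thin or split.
\end{enumerate}
\end{thm}

In Section 5.2 we define perturbed surgery complexes for $n$ components. They include the complexes obtained by choosing the destabilization maps and homotopies arbitrarily. The invariance theorem of \cite{Liu1} then takes the following form.

\begin{thm}\label{thm:pert}
Let $L$ be as in Corollary \ref{cor:cfl}. If $b_1(S^3_\Lambda(L))\le2$, then every perturbed surgery complex computes $\HF(S^3_\Lambda(L),\mathfrak s)$ with its grading. The bound $2$ cannot be replaced by $3$.
\end{thm}

The Alexander polynomials affect only the summands which are killed by $U$.

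\begin{thm}\label{thm:sig}
Suppose that every sublink of $L$ is non-split alternating, and that $S^3_\Lambda(L)$ is a rational homology sphere. Then the graded module $U\cdot\HF(S^3_\Lambda(L),\mathfrak s)$ and the $d$-invariant depend only on $\Lambda$, $\mathfrak s$ and the signatures of the sublinks. If all linking numbers vanish, then
\begin{equation}\label{eq:d}
d\big(S^3_{-1,\dots,-1}(L)\big)=2\max_{M\subset\{1,\dots,n\}}\left\lfloor\frac{\sigma(L_M)+|M|+1}{4}\right\rfloor,
\end{equation}
where the empty link has signature $0$.
\end{thm}

Theorem \ref{thm:lattice} gives the module explicitly, as a variant of N\'emethi's lattice homology \cite{Nem}. For knots, \eqref{eq:d} is due to Ozsv\'ath and Szab\'o \cite{OS1}.

One would like Theorem \ref{thm:main} to hold for all non-split alternating links. This is false.

\begin{thm}\label{thm:counter}
There are non-split alternating links $L$ and $L'$, each with three unknotted components, whose corresponding sublinks have the same Alexander polynomials, signatures and linking numbers, but for which $\HF(S^3_\Lambda(L),\mathfrak s)\not\cong\HF(S^3_\Lambda(L'),\mathfrak s)$ for some $\Lambda$ and $\mathfrak s$.
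\end{thm}

We do not settle the following.

\begin{question}
Does Theorem \ref{thm:split}(b) hold for all $n$? Does $\CFL(L)$ determine $\HF$ of the surgeries on every alternating link?
\end{question}

Section 2 recalls the surgery formula in cubical form. Section 3 proves the degree bounds and the rigidity results. Section 4 treats the localization at $U$, for arbitrary links. Section 5 proves Theorems \ref{thm:main}--\ref{thm:sig}. Section 6 contains examples and the proof of Theorem \ref{thm:counter}.

\section{Generalized Floer complexes and the link surgery formula}

\subsection{Generalized Floer complexes}

Let $P=\F[U]$, with $U$ of degree $-2$. The complex $\CFL(L_M)$ is free over $R_M=\F[W_i,Z_i:i\in M]$. The variable $W_i$ has Maslov degree $-2$ and Alexander degree $-\mathbf e_i$, and $Z_i$ has Maslov degree $0$ and Alexander degree $\mathbf e_i$. The complex has a minimal model, freely generated by $\widehat{HFL}(L_M)$. Its part in Alexander degree $s$ is the \emph{generalized Floer complex} $A^-_s(L_M)$. For $s\gg0$ its homology is $P$, with generator in degree $0$. We write $|s|=\sum s_i$, and $\lk(L_M)$ for the sum of the pairwise linking numbers of $L_M$.

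\subsection{Cubical systems of chain complexes}

Divide $Q=\R^n$ into the cubes $e=v+[0,1]^M$, where $v\in\Z^n$ and $M\subset\{1,\dots,n\}$. Fix a subgroup $K\subset\Z^n$ and a homomorphism $\kappa:K\to2\Z$.

\begin{defn}[Cubical system]
A \emph{system} $\cA$ over a $K$-invariant subcomplex of $Q$ consists of graded free $P$-modules $A_e$, bounded above, and $P$-linear maps $A_e\to A_{e'}$ of degree $-1$ for $e'\subseteq e$, whose sum $D$ satisfies $D^2=0$. We require each $H_*(A_e)$ to be finitely generated. We also require \emph{periodicity}: $K$ acts by isomorphisms $A_e\to A_{e+k}$ of degree $\kappa(k)$ which commute with $D$.
\end{defn}

Let $A_{\bar e}=\bigoplus_{e'\subseteq e}A_{e'}$ and $A_{\partial e}=\bigoplus_{e'\subsetneq e}A_{e'}$. The \emph{total complex} $\Tot\cA$ is the product of all graded pieces of the $A_e$, with one $e$ from each $K$-orbit. For a free $P$-module $A$, put $A^\infty=A[U^{-1}]$ and $A^+=A^\infty/A$. We use the same notation for systems.

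A \emph{morphism} $f:\cA\to\cB$ is a periodic family of $P$-linear maps $f_e:A_e\to B_{\bar e}$ of a common degree. Morphisms form a complex $\Mor(\cA,\cB)$, with differential $Df+fD$. Filtering by $\dim e$ gives a finite filtration whose subquotients are products of the complexes $\Hom_P(A_e,B_{\bar e})$. An \emph{equivalence} is a closed morphism of degree $0$ whose components $A_e\to B_e$ are quasi-isomorphisms.

A complex of free $P$-modules with finitely generated homology is homotopy equivalent to a \emph{minimal} one, that is, a finite sum of shifted copies of $P$ and of $P\xrightarrow{U^k}P$ with $k\ge1$. By the homological perturbation lemma, every system is homotopy equivalent to a minimal system, in which all $A_e$ are minimal; compare \cite[Section 5.6]{Liu1}. An equivalence between minimal systems is an isomorphism. Hence all equivalences are homotopy equivalences, and they preserve $H_*(\Tot)$.

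\subsection{Link surgery formula}

Let $\Lambda$ be the linking matrix of a framing of $L$, and let $Y=S^3_\Lambda(L)$. We shift Alexander degrees by half the linking numbers, so that $\mathrm{Spin}^c(Y)=\Z^n/\Lambda\Z^n$. Fix a representative $t^0$ of $\mathfrak s$. Let $\diag\Lambda$ be the vector of framings, and put
\[
c=2t^0-\diag\Lambda,\qquad K=\ker\Lambda=H^1(Y;\Z),\qquad\kappa(k)=c\cdot k,\qquad \nu(x)=x^T\Lambda x+c\cdot x+\nu_0 .
\]
Here a class in $H^1(Y;\Z)$ is recorded by its values on the meridians. The structure $\mathfrak s$ is torsion exactly when $\kappa=0$. In that case we take $\nu_0=(c^2-2n-3\operatorname{sign}\Lambda)/4$, where $c^2=c\cdot x$ for any $x$ with $\Lambda x=c$. Otherwise we take $\nu_0=0$. Degrees lie in $\nu_0+\Z$, and parity is measured from $\nu_0$.

For $e=v+[0,1]^M$, let $t=t^0+\Lambda v$, and call $(M,(t_i)_{i\in M})$ the \emph{type} of $e$. Note that $\nu(v+\mathbf e_i)-\nu(v)=2t_i$.

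Choose a complete system of hyperboxes for $L$, with two basepoints on each component and with a free basepoint, whose variable is $U$. Let $A_e$ be the resulting generalized Floer complex of $L_M$, over the polynomial ring, in the Alexander degree
\[
s_i=t_i+\tfrac12\lk(L_i,L_M-L_i),\qquad i\in M .
\]
Grade it by the Maslov grading plus $\nu(v)+|M|$. Each $j\notin M$ contributes a further free basepoint, with variable $U_j$. For $i\in M$ we put $U_i=W_iZ_i$.

The faces of $e$ correspond to the oriented sublinks $\vec N$ of $L_M$. The lower and upper facets in direction $i$ correspond to $+L_i$ and $-L_i$. The maps $\Phi^{\vec N}$ of \cite{MO} make the $A_e$ into a system $\cA=\cA(L,\Lambda,\mathfrak s)$ over $Q$. We use the following known properties.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.1]{MO}, \cite[Section 10]{Z2}. There is an isomorphism $H_*(\Tot\cA)\cong\HF(Y,\mathfrak s)$ of relatively graded $\F[[U]]$-modules. It is absolutely graded when $\mathfrak s$ is torsion.
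\item \cite{OS2,MO}. For $M\ne\emptyset$, the direct sum over $t\in\Z^M$ of the complexes of type $(M,t)$ is quasi-isomorphic over $R_M[U]$ to $\CFL(L_M)$, on which $U$ acts as one of the $U_i$. Every $U_j$ acts on $H_*(A_e)$ as $U$. At a vertex $v$ the homology is $P$, with generator in degree $\nu(v)$. The map $\Phi^{\pm L_i}$ is a quasi-isomorphism when $\pm t_i\gg0$, and it is always a quasi-isomorphism after inverting $U$.
\item \cite{MO,Z1}. The maps $\Phi^{\vec N}$ depend only on the type of the source. They commute with $W_i$ and $Z_i$, where on the target $(W_i,Z_i)$ acts as $(U_i,1)$ if $+L_i\subset\vec N$, and as $(1,U_i)$ if $-L_i\subset\vec N$.
\item \cite{MO}, \cite[Theorem 9.1]{Z2}, \cite[Section 12]{Z1}. Up to equivalence, $\cA$ does not depend on the diagrams or on the number of free basepoints. In particular, its restriction to a coordinate subspace is equivalent to the system of the corresponding sublink. The system of a split union is equivalent to the product $\cA\boxtimes\cA'$, which assigns $A_e\otimes_PA'_{e'}$ to $e\times e'$.
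\end{enumerate}
\end{fact}

The last statement is Zemke's connected sum formula, applied along two extra split unknots and restricted to the summands in which their sum has been replaced by a free basepoint. Part (4) is needed only for $b_1\ge3$ and for split sublinks.

\section{Algebraic rigidity results}

\subsection{Thin systems}

\begin{defn}[Thin system]
A system $\cA$ is \emph{thin at $e$, of weight $w$}, if
\[
H_j(A_e)=0\ \text{ for }j>w,\qquad H_j(A^+_{\bar e})=0\ \text{ for }j\le w.
\]
\end{defn}

We regard the empty link as thin, with $\delta=0$.

\begin{prop}\label{prop:thin}
If $L_M$ is thin, then $\cA(L,\Lambda,\mathfrak s)$ is thin at $e=v+[0,1]^M$, of weight
\begin{equation}\label{eq:w}
w(e)=\nu(v)+\sum_{i\in M}t_i+\lk(L_M)+\delta(L_M)+|M|.
\end{equation}
\end{prop}

\begin{proof}
This is clear for vertices, so let $m=|M|\ge1$ and $\delta=\delta(L_M)$. Subtract $\nu(v)+m$ from all degrees. Then $A_e$ has its Maslov grading, and $w(e)$ becomes $|s|+\delta$. Let $C_0$ be the minimal model of $\CFL(L_M)$. For a generator $x$ of $C_0$, a monomial $W^aZ^bx$ of Alexander degree $s$ has Maslov degree
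\begin{equation}\label{eq:mon}
|s|+\delta-|a|-|b|.
\end{equation}
This proves the first bound.

For the second, let $T$ be the direct sum over $t\in\Z^M$ of the complexes $A_{\bar e}$ of type $(M,t)$. By Fact \ref{fact}(3), $T$ is a complex of $R_M[U]$-modules. It has a filtration with one subquotient $T^F$ for each face $F$ of $[0,1]^M$. If $F$ lies in the lower facet in direction $i$, then $Z_i$ is bijective on $T^F$. If $F$ lies in the upper facet, then $W_i$ is. The quotient $C$ of $T$ which belongs to the whole cube is quasi-isomorphic to $C_0$.

For a variable $x$, let $\Gamma_xN$ be the cone of $N\to N[x^{-1}]$, graded so that the second term is shifted down by one. These operations commute and preserve quasi-isomorphisms. The complex $\Gamma_xN$ is acyclic if $x$ is bijective on $H_*(N)$, and it is quasi-isomorphic to $N$ if $N[x^{-1}]$ is acyclic. Let $\Gamma$ be the composition of all $\Gamma_{W_i}$ and $\Gamma_{Z_i}$ with $i\in M$. We claim that
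\begin{equation}\label{eq:gamma}
\Gamma_UT\simeq\Gamma\Gamma_UT\simeq\Gamma\Gamma_UC\simeq\Gamma C\simeq\Gamma C_0 .
\end{equation}

For the first step we show that $(\Gamma_UT)[Z_i^{-1}]$ is acyclic; the case of $W_i$ is symmetric. The faces not contained in the upper facet in direction $i$ come in pairs joined by $\Phi^{+L_i}$, and this map is a quasi-isomorphism after inverting $Z_i$. If $F$ lies in the upper facet, then $U_i$ is bijective on $T^F[Z_i^{-1}]$. So $U$ is bijective on its homology, and $\Gamma_U$ makes it acyclic. The second step holds because $\Gamma T^F$ is acyclic for every proper face $F$. The third holds because $W_iZ_i$, and hence $Z_i$, is bijective on $H_*(C[U^{-1}])$.

The complex $\Gamma R_M$ is a finite resolution of the module spanned by the monomials $W^aZ^b$ with all $a_i,b_i\le-1$, shifted down by $2m$. Since $C_0$ is free, $\Gamma C_0$ is quasi-isomorphic to the tensor product of $C_0$ with this module. By \eqref{eq:mon}, its part in Alexander degree $s$ lies in Maslov degrees at least $|s|+\delta$. Since $H_j(\Gamma_UT)=H_{j+1}(T^+)$, the second bound follows from \eqref{eq:gamma}.
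\end{proof}

\subsection{Extending equivalences}

\begin{lem}\label{lem:hom}
Suppose that $\cA$ and $\cB$ are thin at $e$, of weight $w$. Then $H_j\Hom_P(A_e,B^+_{\bar e})=0$ for $j\le0$. Every linear map $H_w(A_e)\to H_{w+1}(B^+_{\bar e})$ is induced by a $P$-linear chain map of degree $1$.
\end{lem}

\begin{proof}
We may assume that $A_e$ has one generator $a$, or two generators with $\partial b=U^ka$. Then $\deg a\le w$ and $\deg b<\deg a$. The Hom complex is built from one or two copies of $B^+_{\bar e}$, each shifted down by at most $w$. This gives the first claim. For the second, let $\deg a=w$ and send $a$ to any cycle $y$ of degree $w+1$. The cycle $U^ky$ has degree less than $w$, so it is a boundary, and we send $b$ to a primitive of it.
\end{proof}

Let $\chi_j(A)$ be the Euler characteristic of $\bigoplus_{i\ge j}H_i(A)$. Two complexes \emph{have the same Euler characteristic} if their numbers $\chi_j$ agree for all $j\ll0$.

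\begin{prop}\label{prop:ext}
Let $\cA$ and $\cB$ be systems over $X'$, and let $X\subset X'$ be a $K$-invariant subcomplex. Suppose that at each cube $e\not\subset X$ the systems are thin of the same weight, and $A_e$ and $B_e$ have the same Euler characteristic. Let $f:\cA\to\cB$ be an equivalence over $X$. Let $g:\cA^\infty\to\cB^\infty$ be an equivalence over $X'$ whose restriction to $X$ is homotopic to $f^\infty$.

Then $f$ extends to an equivalence over $X'$ with $f^\infty$ homotopic to $g$. If $g=f^\infty$ over $X$, the homotopy can be taken to vanish over $X$.
\end{prop}

\begin{proof}
A homotopy over $X$ extends by zero, so we may assume that $g=f^\infty$ over $X$. We treat the other cubes in order of dimension. Suppose that $g$ restricts to an equivalence $\cA\to\cB$ over $\partial e$, and let $w$ be the weight at $e$. We will add to $g$ the boundaries of morphisms supported on the orbit of $e$. This does not change $g$ over $X$, or on the other cubes of dimension at most $\dim e$.

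The composition $A_e\xrightarrow{g_e}B^\infty_{\bar e}\to B^+_{\bar e}$ is a chain map of degree $0$. By Lemma \ref{lem:hom} it is null-homotopic. Lift a null-homotopy to $B^\infty_{\bar e}$ and add its boundary to $g$. Now $g_e(A_e)\subset B_{\bar e}$. It remains to make the component $\phi:A_e\to B_e$ a quasi-isomorphism.

Put $\hat A=A^\infty_{\bar e}/A_{\partial e}$, and define $\hat B$ likewise. By the five lemma, $g:\hat A\to\hat B$ is a quasi-isomorphism. The exact sequence
\[
0\to A_e\to\hat A\to A^+_{\bar e}\to0
\]
and thinness give $H_j(A_e)\cong H_j(\hat A)$ for $j<w$, and an exact sequence
\[
H_{w+1}(A^+_{\bar e})\xrightarrow{\ \rho_A\ }H_w(A_e)\to H_w(\hat A)\to0 .
\]
The same holds for $\cB$. So $\phi_*$ is an isomorphism in all degrees other than $w$, and in degree $w$ it induces an isomorphism $\operatorname{coker}\rho_A\to\operatorname{coker}\rho_B$.

The Euler characteristics now give $\dim H_w(A_e)=\dim H_w(B_e)$. Thus $\operatorname{im}\rho_A$ and $\operatorname{im}\rho_B$ have the same dimension, and there is a linear map $\lambda:H_w(A_e)\to H_{w+1}(B^+_{\bar e})$ for which $\phi_*+\rho_B\lambda$ is an isomorphism. Realize $\lambda$ by a chain map using Lemma \ref{lem:hom}, lift it to $B^\infty_{\bar e}$, and add the boundary of the lift to $g$. The new $g_e$ still maps $A_e$ into $B_{\bar e}$, and in degree $w$ the map $\phi_*$ has changed by $\rho_B\lambda$. The previous paragraph applies to the new $g$ in the other degrees, so $\phi$ is now a quasi-isomorphism.
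\end{proof}

Without the Euler characteristics, we can still compare the images of $U$.

\begin{prop}\label{prop:U}
Suppose that $\cA$ and $\cB$ are thin of the same weight at every cube, and that $\cA^\infty$ and $\cB^\infty$ are equivalent. Then $U\cdot H_*(\Tot\cA)\cong U\cdot H_*(\Tot\cB)$ as graded modules.
\end{prop}

\begin{proof}
There is an exact sequence
\[
0\to\Mor(\cA,\cB)\to\Mor(\cA^\infty,\cB^\infty)\to\Mor(\cA,\cB^+)\to0 .
\]
By Lemma \ref{lem:hom}, the last complex has no homology in degrees $\le0$. So an equivalence $\cA^\infty\to\cB^\infty$ and its inverse lift, up to homotopy, to closed morphisms $f:\cA\to\cB$ and $f':\cB\to\cA$. The class of $f'f+1$ comes from $H_1\Mor(\cA,\cA^+)$. This group is killed by $U$, because $H_{-1}\Mor(\cA,\cA^+)=0$. Hence $f'f$ is the identity on $U\cdot H_*(\Tot\cA)$. The same argument applies to $ff'$.
\end{proof}

\section{The surgery complex after inverting $U$}

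In this section $L$ is an arbitrary link, and $b$ is the rank of $K$.

\subsection{Twistings}

Setting $U=1$ identifies graded $\F[U,U^{-1}]$-modules with $\Z/2\Z$-graded vector spaces. By Fact \ref{fact}(2), each $H_*(A_e^\infty)$ then becomes one-dimensional, of the parity of $\dim e$, and the maps to facets become isomorphisms.

Call an operator on the cellular chains $C_*(Q;\F)$ \emph{local} if it commutes with $K$ and sends each cube to a chain in that closed cube. It has \emph{order} $r$ if it lowers dimension by $r$. By homological perturbation, $\cA^\infty$ is equivalent to $C_*(Q;\F)$ with a local differential
\[
D=\partial+D_3+D_5+\cdots,
\]
where $D_r$ has order $r$. We call $D$ a \emph{twisting}. Similar structures occur in \cite{Lid,LM}. The equivalences between twistings are the local isomorphisms $1+h_2+h_4+\cdots$. A twisting is \emph{trivial} if it is equivalent to $\partial$.

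The local operators form a complex with differential $[\partial,\cdot\,]$. Composition with the augmentation defines a surjective chain map $\varepsilon$ from this complex to the cochains $C^*(Q/K;\F)$. It is a quasi-isomorphism, because closed cubes are acyclic. So a closed local operator $E$ of order $r$ has a class $[E]\in H^r(Q/K;\F)$, and $E$ is locally homotopic to the cap product with a cocycle in that class.

\begin{lem}\label{lem:obs}
\leavevmode
\begin{enumerate}
\item If twistings $D$ and $D'$ agree in orders less than $r$, then $D_r+D'_r$ is closed. If its class vanishes, then $D'$ is equivalent to a twisting which agrees with $D$ in orders at most $r$. In particular, all twistings are trivial when $b\le2$.
\item If $D=\partial+D_r+\cdots$ and $[D_r]\ne0$, then $D$ is not trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare the terms of order $r+1$ in $D^2=D'^2=0$. If $D_r+D'_r=[\partial,h]$, conjugate $D'$ by $1+h$.

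(2) Filter the finite chains on $Q/K$ by dimension. We obtain a spectral sequence from $H_*(Q/K;\F)$ to the homology of $D$, whose first differential is the cap product with $[D_r]$. This is nonzero, so the homology of $D$ is smaller than that of $\partial$.
\end{proof}

\subsection{The triple cup product}

Let $\mu_Y$ be the triple cup product form on $K=H^1(Y;\Z)$. Lidman \cite[Theorem 1.1]{Lid} proved that for torsion $\mathfrak s$, the group $HF^\infty(Y,\mathfrak s)$ is the homology of $(\bigwedge^*K)\otimes\F[U,U^{-1}]$ under contraction with $\mu_Y$. In particular, it has rank $2^b$ if $\mu_Y$ is even.

\begin{lem}\label{lem:even}
If $\mathfrak s$ is torsion and $\mu_Y$ is even, then the twisting of $\cA(L,\Lambda,\mathfrak s)$ is trivial.
\end{lem}

\begin{proof}
The function $\nu$ descends to $Q/K$. Let $X_a=\{\nu\ge a\}\subset Q/K$, and let $X^\square_a$ be the union of the cubes contained in $X_a$.

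We first describe $HF^\infty$. Multiplication by $Z_i$ is an isomorphism between generalized Floer complexes for $t_i\gg0$, and multiplication by $W_i$ is one for $t_i\ll0$. So each $A_e$ is one of finitely many complexes, shifted by
\[
\nu(v)+2\sum_{i\in M}\min(t_i,0)+O(1)=\min_e\nu+O(1).
\]
In a minimal model, the generators of $A_e$ therefore have degrees $\min_e\nu+O(1)$, uniformly in $e$. Consequently, a homogeneous family of elements of the $A^\infty_e$ is carried into $\Tot\cA$ by some power of $U$ exactly when its support lies in some $X_a^\square$. All morphisms preserve this condition. So the rank of $HF^\infty(Y,\mathfrak s)$ is the dimension of the homology of $D$ on the possibly infinite chains supported in some $X^\square_a$.

The homology of $\partial$ on these chains is $H=\varinjlim H^{BM}_*(X^\square_a)$, where $H^{BM}$ denotes Borel--Moore homology and $a\to-\infty$. We compare it with $\varinjlim H_*^{BM}(X_a)$ by radial projection, in the manner of Federer and Fleming. Choose $N>0$ so that on every cube $\nu$ is within $N$ of an affine function. In each $n$-cube not contained in $X_{a-3N}$, choose an interior point $z$ with $\nu(z)<a-3N$, and push $X_a$ radially away from $z$ to the boundary. The affine function increases along these rays, so the homotopy stays in $X_{a-3N}$. Repeat with the $(n-1)$-cubes and with $a-3N$ in place of $a$, and so on. This is a proper homotopy in $X_{a-3nN}$ which fixes $X_a^\square$ and moves $X_a$ into $X^\square_{a-3nN}$. Thus the two limits agree.

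There are coordinates $Q/K\cong T^b\times\R^{p}\times\R^{q}$ in which $\nu=\|x_+\|^2-\|x_-\|^2+\text{const}$. For $a\ll0$, the set $X_a$ is a disk bundle over $T^b\times\R^p$. So $H$ is a free module of rank one over $H^*(Q/K;\F)$, and $\dim H=2^b$.

If the twisting were not trivial, then by Lemma \ref{lem:obs}(1) we could take $D=\partial+D_r+\cdots$ with $[D_r]\ne0$. The spectral sequence from $H$ to the homology of $D$ would have a nonzero differential, namely the cap product with $[D_r]$. This contradicts Lidman's theorem.
\end{proof}

We will twice use the following observation. If three classes in $H^1(Y;\Z)$ vanish on the components of a framed link in $Y$, then they extend over the trace of surgery on that link. Their triple cup product is therefore unchanged by the surgery.

\begin{prop}\label{prop:gen}
Let $Y=S^3_\Lambda(L)$ and $Y'=S^3_\Lambda(L')$ have the same linking matrix, and suppose that $\mu_Y\equiv\mu_{Y'}\pmod2$ on $K$. Then $\cA(L,\Lambda,\mathfrak s)^\infty$ and $\cA(L',\Lambda,\mathfrak s)^\infty$ are equivalent for every $\mathfrak s$.
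\end{prop}

\begin{proof}
Let $D$ and $D'$ be the two twistings. Let $\bar D$ be the twisting of $L$ for the vector $\bar t^0=\diag\Lambda-t^0$. Add $n$ components to the split union $L'\sqcup L$ to obtain a framed link $J$ with linking matrix
\[
\begin{pmatrix}\Lambda&0&I\\0&\Lambda&-I\\I&-I&0\end{pmatrix}.
\]
Its kernel is $\{(k,k,0):k\in K\}$. By the observation, surgery on $J$ has triple cup product $\mu_{Y'}+\mu_Y$, which is even. The vector $(t^0,\bar t^0,0)$ defines a torsion $\mathrm{Spin}^c$ structure. So its twisting is trivial by Lemma \ref{lem:even}. Restrict it to $Q\times Q\times\{0\}$ and apply Fact \ref{fact}(4). We find that
\[
E'=D'\otimes1+1\otimes\bar D
\]
is a trivial twisting on $Q\times Q$, for the diagonal action of $K$. The same argument with $L$ in place of $L'$ shows that $E=D\otimes1+1\otimes\bar D$ is trivial.

Suppose that $D$ and $D'$ are not equivalent. By Lemma \ref{lem:obs}(1), we may assume that they agree in orders less than $r$ and that $\omega=[D_r+D'_r]\ne0$. Conjugating $E'$ by an equivalence from $E$ to $\partial$ gives a trivial twisting
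\[
\partial+(D_r+D'_r)\otimes1+\cdots .
\]
The class of its term of order $r$ is the pullback of $\omega$ under the first projection $(Q\times Q)/K\to Q/K$. This projection is a homotopy equivalence, so the class is nonzero. This contradicts Lemma \ref{lem:obs}(2).
\end{proof}

\begin{lem}\label{lem:lescop}
The form $\mu_Y$ modulo $2$ is determined by $\Lambda$ and the Conway-normalized Alexander polynomials of the sublinks of $L$.
\end{lem}

\begin{proof}
Lescop's invariant of $S^3_\Lambda(L)$ is given by a formula in these data, and when $b=3$ it equals $|\operatorname{Tors}H_1(Y;\Z)|\cdot\mu_Y(k_1,k_2,k_3)^2$, where $k_1,k_2,k_3$ is a basis of $K$ \cite[Sections 1.4 and 1.5]{Les}. This proves the lemma for $b\le3$.

In general $K$ is a direct summand of $\Z^n$. So there is a set $S$ of $b$ coordinates such that the projection $K/2K\to\F^S$ is an isomorphism. Choose three elements of $S$, and increase by one the framings indexed by the other elements of $S$. The coordinates in $S$ are independent on $K$, so no nonzero vector supported in $S$ lies in the image of $\Lambda$. Hence the new linking matrix has kernel $K'$ consisting of the vectors of $K$ which vanish at the changed coordinates. It has rank three. The new manifold is obtained from $Y$ by surgery on meridians on which $K'$ vanishes. So the case $b=3$ determines $\mu_Y$ modulo $2$ on $K'$. The images of these subgroups $K'$ are all the coordinate $3$-planes in $\F^S$, and an alternating $3$-form is determined by its restrictions to them.
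\end{proof}

\section{Applying the surgery formula to thin links}

\subsection{Links with the same invariants}

Let $L$ and $L'$ have the same invariants, and let $\cA$ and $\cA'$ be their systems for the same $\Lambda$ and $t^0$.

\begin{lem}\label{lem:data}
\leavevmode
\begin{enumerate}
\item There is an equivalence $\cA\to\cA'$ over the $1$-skeleton of $Q$ whose components depend only on types.
\item The complexes $A_e$ and $A'_e$ have the same Euler characteristic for every $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace each vertex complex by $P$. On an edge of type $(\{i\},t)$, the map $\Phi^{\pm L_i}$ is the inclusion map $A^-_t(L_i)\to A^-_{\pm\infty}(L_i)$ followed by a quasi-isomorphism to $P$. Such a quasi-isomorphism is unique up to homotopy \cite[Proposition 5.5]{Liu1}. So a homotopy equivalence of knot Floer complexes gives a homotopy equivalence $A_e\to A'_e$ which commutes with both $\Phi^{\pm L_i}$ up to homotopy. The two homotopies are the remaining components of the morphism.

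(2) We argue as in \cite{GN}. The number $h_M(t)=\chi_j(A^-_s(L_M))-\chi_j(P)$ does not depend on $j\ll0$. The iterated cone of the maps $Z_i$, $i\in M$, computes $HFL^-$. Hence
\[
\sum_{N\subset M}(-1)^{|N|}\,h_M\Big(t-\sum_{i\in N}\mathbf e_i\Big)=\chi\big(HFL^-(L_M,s)\big).
\]
The right side is determined, with its sign, by the Conway-normalized Alexander polynomial \cite{OS2,BC}. Moreover $h_\emptyset=0$, and $h_M(t)=h_{M-\{i\}}(t)$ for $t_i\gg0$. These relations determine $h_M$, by induction on $|M|$ and descending induction on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the equivalence of Lemma \ref{lem:data}(1). Lemma \ref{lem:lescop} and Proposition \ref{prop:gen} give an equivalence $g:\cA^\infty\to\cA'^\infty$. Over the $1$-skeleton, the only equivalence between twistings is the identity. So $g$ is homotopic to $f^\infty$ there. By Proposition \ref{prop:thin} and Lemma \ref{lem:data}(2), Proposition \ref{prop:ext} extends $f$ to an equivalence over $Q$. Now apply Fact \ref{fact}(1).
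\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cfl}]
Setting $Z_j=1$ for $j\notin M$ in $\CFL(L)$ gives a complex of $R_M$-modules quasi-isomorphic to $\CFL(L_M)$, with Alexander gradings shifted by half the linking numbers with $L-L_M$. The symmetry of $\widehat{HFL}$ determines these shifts. So $\CFL(L)$ determines the linking numbers and the link Floer complexes of all sublinks. Thus any link with the same complex as $L$ satisfies the hypotheses of Theorem \ref{thm:main}.
\end{proof}

\subsection{Invariance of the perturbed surgery complex}

Let $L$ be as in Corollary \ref{cor:cfl}, and let $\cA=\cA(L,\Lambda,\mathfrak s)$.

\begin{defn}[Perturbed surgery complex]
A \emph{perturbed surgery complex} is the total complex of any system $\cB$ over $Q$ such that
\begin{enumerate}
\item $\cB$ is equivalent to $\cA$ over the $1$-skeleton;
\item for $\dim e\ge2$, the system $\cB$ is thin at $e$ of weight \eqref{eq:w}, and $B_e$ has the same Euler characteristic as $A_e$;
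\item the maps from cubes to their facets are quasi-isomorphisms after inverting $U$.
\end{enumerate}
\end{defn}

For example, keep the generalized Floer complexes, and replace the $\Phi^{\vec N}$ by any maps of the same degrees which satisfy $D^2=0$ and Fact \ref{fact}(2),(3). The result is a perturbed surgery complex, because the proofs of Proposition \ref{prop:thin} and Lemma \ref{lem:data}(1) use nothing else about the maps.

\begin{proof}[Proof of Theorem \ref{thm:pert}]
By (1) and (3), $\cB^\infty$ is equivalent to a twisting. If $b\le2$, all twistings are trivial by Lemma \ref{lem:obs}(1). Proposition \ref{prop:ext} then gives $\cA\simeq\cB$, as in the proof of Theorem \ref{thm:main}.

For sharpness, let $L$ have three components and vanishing linking numbers, as in Example \ref{ex:mont}. Take $\Lambda=0$ and $t^0=0$, so that $Q/K$ is a $3$-torus with a single $3$-cube. Assume that $\cA$ is minimal. Let $q$ be a $3$-cube of $Q$ with top face $e$. Let $h:A_e^\infty\to A_{\bar e}^\infty$ be a chain map of degree $0$ which, in the twisting, sends $e$ to one of its vertices. Apply Proposition \ref{prop:ext}, without periodicity, to $\partial e\subset e$, with $f=1$ and $g=1+h$. We obtain an automorphism of $A_{\bar e}$ which is the identity on $A_{\partial e}$. Extend it by the identity to $A_{\partial q}$, and compose the differential $A_q\to A_{\partial q}$ with it. Do the same on all translates of $q$.

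The new system equals $\cA$ on the $2$-skeleton and is isomorphic to $\cA$ on each closed cube. So it gives a perturbed surgery complex. Its class $[D_3]\in H^3(T^3;\F)$ differs from that of $\cA$. Hence one of the two total complexes has homology of rank $8$, and the other has homology of rank $6$.
\end{proof}

\subsection{Split sublinks}

A thin link has nonzero Alexander polynomial, and a split link does not. So in Theorem \ref{thm:split} the same sublinks of $L$ and of $L'$ are split. We replace $\cA$ and $\cA'$ by minimal systems, in a way that depends only on types.

\begin{proof}[Proof of Theorem \ref{thm:split}(a)]
We extend the equivalence $f$ of Lemma \ref{lem:data}(1) one type at a time. This gives an equivalence for every $\Lambda$ and $\mathfrak s$ at once. Fix a type $(M,t)$ with $m=|M|\ge2$. Since the linking numbers vanish, opposite faces of a cube have the same type. So the closed cube of type $(M,t)$ generates a $\Z^m$-periodic system over $\R^m$, namely the system for the zero framing on $L_M$. By induction, $f$ is a periodic equivalence over the $(m-1)$-skeleton $X$. We must extend it periodically to $\R^m$.

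Suppose that $L_M$ is a split union of knots. By Fact \ref{fact}(4) and Lemma \ref{lem:data}(1), both systems are isomorphic to $\mathcal T=\boxtimes_{i\in M}\cA_i$, where $\cA_i$ is the system of $L_i$. So we must extend an automorphism of $\mathcal T$ from $X$ to $\R^m$. As complexes of $P$-modules,
\[
\Mor(\mathcal T,\mathcal T)=\bigotimes_{i\in M}\Mor(\cA_i,\cA_i),\qquad\Mor(\cA_i,\cA_i)=P\cdot1\oplus F_i,
\]
where $F_i$ consists of the morphisms which vanish at the vertices. Restriction to $X$ is the quotient by the direct summand $\bigotimes F_i$. So every closed morphism over $X$ extends. The closed endomorphisms of degree $0$ form finite rings, and a surjection of finite rings is surjective on units. Thus automorphisms extend.

Suppose instead that $L_M$ is thin. By Lemma \ref{lem:lescop} and Proposition \ref{prop:gen}, the two localized systems are equivalent to the same twisting $D$. By Proposition \ref{prop:ext}, it suffices to show that every automorphism of $D$ over $X$ extends to $\R^m$, up to homotopy.

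Let $y_i$ multiply each cube by the $i$th coordinate of its lowest vertex. Then $x_i=[D,y_i]$ is local and commutes with $D$. Its term of lowest order sends a cube to its upper facet in direction $i$, if it has one. So the lowest terms of the products of distinct $x_i$ represent a basis of $H^*(T^m;\F)$, and their restrictions span $H^*(X/\Z^m;\F)$. By induction on the order, every local operator over $X$ which commutes with $D$ is homotopic to a sum of such products. Hence it extends, up to homotopy. An extension of an automorphism has lowest term $1$, so it is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}(b)]
Split unions of knots are covered by (a). The split union of a knot and a thin two-component link is covered by Fact \ref{fact}(4) and the proof of Theorem \ref{thm:main}. By Theorem \ref{thm:main} and (a), we may therefore assume that $n=3$, that $L$ is thin, and that $\lk(L_1,L_2)\ne0$.

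Let $X$ be the union of the $1$-skeleton and the squares belonging to split sublinks. The split case of the proof of (a) gives an equivalence $f$ over $X$. In terms of the twistings $D$ and $D'$, we have $f^\infty=1+h$ with $h$ of order $2$. Its homotopy class is determined by the $2$-cochain $u_0=\varepsilon h$ on $X/K$.

We claim that $f$ can be modified so as to change $u_0$ on any set of squares of $X/K$ of type $(\{1,3\},t)$ with $t_1\ne0$. For such a square $e=e_1\times e_3$, we have $A_{\bar e}\cong A_{\bar e_1}\otimes A_{\bar e_3}$. Let $\beta:A_{e_3}\to A_{\bar e_3}$ be the component of the differential going to one endpoint. It is a chain map of degree $-1$. The generators at the endpoints of $e_1$ differ in degree by $2|t_1|$. Take the component of the differential from $A_{e_1}$ to the endpoint with the lower generator, and then send that generator to $U^{|t_1|-1}$ times the higher one. This gives a chain map $\alpha:A_{e_1}\to A_{\bar e_1}$ of degree $1$. Composing $f$ with the automorphism $1+\alpha\otimes\beta$ changes $u_0(e)$ and no other value. This proves the claim.

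Now consider a row of $3$-cubes in direction $2$. Consecutive cubes meet in squares of type $(\{1,3\},t)$, and $t_1$ changes by $\lk(L_1,L_2)$ at each step. So the row is infinite in $Q/K$, and at most one of these squares has $t_1=0$. Extend $u_0$ arbitrarily to a $2$-cochain $u$ on $Q/K$. In each row, start from the square with $t_1=0$, or from any square if there is none, and adjust $u$ on the successive squares in both directions so that its coboundary is $\varepsilon(D_3+D'_3)$. By the claim, we can arrange that $u_0=u$ on $X/K$.

Since $\varepsilon$ is a surjective quasi-isomorphism, there is a local operator $h'$ with $\varepsilon h'=u$ and $[\partial,h']=D_3+D_3'$. Then $1+h'$ is an equivalence from $D$ to $D'$, homotopic to $f^\infty$ over $X$. Apply Proposition \ref{prop:ext}.
\end{proof}

\subsection{A formula in terms of signatures}

Suppose that all sublinks of $L$, including the components, are thin. Then \eqref{eq:w} assigns a weight to every cube. The $k$-simplices of the barycentric subdivision of $Q$ are the flags $e_0\subsetneq\dots\subsetneq e_k$. For torsion $\mathfrak s$ and $\lambda\in\nu_0+2\Z$, let $\Sigma_\lambda\subset Q/K$ be the union of the simplices with
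\[
w(e_i)\ge\lambda+i\quad\text{for all }i=0,\dots,k.
\]
This is a subcomplex. Put
\[
\mathbb H=\prod_{\lambda,k}H^{BM}_k(\Sigma_\lambda;\F).
\]
The factor indexed by $(\lambda,k)$ has degree $\lambda+k$, and $U$ is induced by the inclusions $\Sigma_\lambda\subset\Sigma_{\lambda-2}$.

\begin{thm}\label{thm:lattice}
Suppose that all sublinks of $L$ are thin, that $\mathfrak s$ is torsion, and that $\mu_Y$ is even. Then $U\cdot\HF(Y,\mathfrak s)\cong U\cdot\mathbb H$ as graded $\F[[U]]$-modules. If $\Lambda$ is negative definite, then $d(Y,\mathfrak s)$ is the largest element of $\nu_0+2\Z$ which does not exceed $\max_ew(e)$.
\end{thm}

\begin{proof}
Let $I_e$ be spanned over $\F$ by the pairs $(\lambda,\tau)$, where $\tau$ is a flag ending in $e$ which lies over $\Sigma_\lambda$. Give this pair degree $\lambda+\dim\tau$, and set $U(\lambda,\tau)=(\lambda-2,\tau)$. With the simplicial boundary, these modules form a system $\mathcal I$, and $H_*(\Tot\mathcal I)=\mathbb H$. The subdivision map is an equivalence from the trivial twisting to $\mathcal I^\infty$. By Lemma \ref{lem:even} and Propositions \ref{prop:thin} and \ref{prop:U}, it suffices to show that $\mathcal I$ is thin at $e$ of weight $w(e)$.

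By definition, $I_e$ lies in degrees at most $w(e)$. On $I^\infty_{\bar e}$, let $h$ append $e$ to a flag which does not contain it, and kill the other flags. Then $\partial h+h\partial=1+\eta$, where $\eta$ sends every $0$-simplex to the flag $(e)$ and kills the other simplices. Let $\xi\in I^\infty_{\bar e}$ have degree at most $w(e)$, with $\partial\xi\in I_{\bar e}$. The bound on the degree implies that $h\partial\xi$ and $\eta\xi$ lie in $I_{\bar e}$. So $\xi=\partial h\xi$ in $I^+_{\bar e}$, as required.

If $\Lambda$ is negative definite, the $\Sigma_\lambda$ are finite and exhaust $\R^n$. So the highest degree of a non-torsion element of $\mathbb H$ is the largest $\lambda$ for which $\Sigma_\lambda\ne\emptyset$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sig}]
The first statement follows from Theorem \ref{thm:lattice} and \eqref{eq:delta}. For $\Lambda=-I$ we have $\nu(v)=-\sum_it_i(t_i+1)$, which is even and has maximum $0$. For $M\ne\emptyset$,
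\[
w(e)=-\sum_{i\in M}t_i^2-\sum_{i\notin M}t_i(t_i+1)+\tfrac12\big(\sigma(L_M)+|M|+1\big).
\]
This is largest at $t=0$, and \eqref{eq:d} follows.
\end{proof}

\section{Examples}

\subsection{Links with alternating sublinks}

\begin{example}
Take $n$ disks in the plane such that any two boundaries meet, transversely, and no three disks have a common point. Long thin rectangles along $n$ lines in general position will do. Orient the boundaries counterclockwise. At each crossing, let the strand which enters the other disk pass over. Along each boundary, entering and leaving alternate, and this remains true after deleting disks. So every sublink has a connected alternating diagram. Theorems \ref{thm:main} and \ref{thm:lattice} thus have examples for every $n$.
\end{example}

\begin{example}\label{ex:mont}
Consider the Montesinos link with three positive tangles $q_i/p_i$, where each $p_i$ is even. It is non-split and alternating, and it has three unknotted components. Its two-component sublinks are the two-bridge links $b(p_i,q_i)$, up to mirror image. So Theorem \ref{thm:main} applies. If all three tangles are $3/8$, these sublinks are Whitehead links, and all linking numbers vanish.
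\end{example}

\begin{example}
For the Whitehead link of signature $-1$, formula \eqref{eq:d} gives $d=0$. For its mirror it gives $d=2$. These values agree with the computations of the $(-1,-1)$ and $(1,1)$ surgeries in \cite[Section 6.3]{Liu1}.
\end{example}

\subsection{Alternating links with other sublinks}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The Kinoshita--Terasaka knot and the Conway knot have genus $2$ and $3$, respectively \cite{Ga1}. They differ by a mutation which exchanges the columns of a pretzel tangle $(3,-2)$ in a ball $B$, and one crossing change outside $B$ unknots both; see \cite{OS4}. After moving a half twist out of $B$, the tangle in $B$ is the alternating pretzel tangle $(3,2)$.

Let $J$ and $J'$ be the two-component links consisting of the two resulting unknots, as first components, and the crossing circle. They are mutants and have linking number $0$. They are non-split, since twisting along the circle changes the knot type.

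Consider the class dual to the meridian of the first component. By Gabai \cite[Corollary 2.4]{Ga2}, its Thurston norm is preserved by all but at most one Dehn filling along the crossing circle. Filling cannot increase this norm. For $J$, two of the fillings give norms $0$ and $3$. For $J'$ they give $0$ and $5$. So the norm is $3$ for $J$ and $5$ for $J'$. By \cite{OS3}, this norm is $2a-1$, where $a$ is the highest first Alexander grading in $\widehat{HFL}$. Thus $a=2$ for $J$, and $a=3$ for $J'$.

It follows that $A^-_{2,s_2}(J)\to A^-_{+\infty,s_2}(J)$ is a quasi-isomorphism for every $s_2$. The target has homology $P$, up to a shift, because the second component is unknotted. For $J'$, the sum over $s_2$ of the cokernels of these maps, in the minimal model, is a nonzero minimal free complex over $\F[W_2,Z_2]$. Such a complex is not acyclic. Fix $s_2$ for which the map for $J'$ is not a quasi-isomorphism.

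Both strands in $B$ belong to the same component. So the Conway skein relation reduces the tangle to tangles with at most one crossing, and the mutation preserves Conway-normalized Alexander polynomials. By the proof of Lemma \ref{lem:data}(2), the complexes $A^-_{2,s_2}(J)$ and $A^-_{2,s_2}(J')$ have the same Euler characteristic. If the latter had torsion-free homology, its generator would therefore have the same degree as that of the target, and the map would be a quasi-isomorphism. Hence $H_*(A^-_{2,s_2}(J'))$ has $U$-torsion, while $H_*(A^-_{2,s_2}(J))$ has none.

We now add a component to make the links alternating, as in \cite{Bl}. Take a connected diagram of $J$ in which $B$ projects to a disk containing only the alternating tangle. A checkerboard coloring divides the crossings into two types, and a connected diagram is alternating exactly when only one type occurs. The crossings in $B$ all have the same type. Choose a disk in the plane, disjoint from the image of $B$, which contains exactly the crossings of the other type and whose boundary meets the diagram transversely. Adding this boundary circle to the diagram reverses the colors inside the disk, so all the old crossings now have the same type. Give the new crossings that type as well.

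We obtain a connected alternating diagram of a link $L\supset J$ with three unknotted components. The mutation preserves the types of crossings, so the mutant $L'\supset J'$ is also non-split and alternating. It preserves linking numbers and signatures, and as above it preserves the Alexander polynomials of all sublinks.

Finally, let $s=(2+\frac12\lk(L_1,L_3),\ s_2+\frac12\lk(L_2,L_3),\ s_3)$ with $s_3\gg0$. Then $A^-_s(L)\simeq A^-_{2,s_2}(J)$, and likewise for $L'$. For sufficiently large framings, the completion of $H_*(A^-_s)$ is $\HF$ of the surgery in the $\mathrm{Spin}^c$ structure of $s$ \cite[Theorem 12.1]{MO}. This module has $U$-torsion for $L'$ and none for $L$.
\end{proof}

\end{document}
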